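\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\def\si{\sigma}
\def\ep{\epsilon}
\def\de{\delta}
\def\La{\Lambda}
\def\ov{\overline}
\def\pa{\partial}
\def\nt{\noindent}
\def\mc{\mathcal}
\def\mb{\mathbb}
\def\R{\mathrm{R}}
\def\ind{\mathrm{ind}\,}
\def\Dr{{\not}\partial}
\def\HH{{\bf H}}

\begin{document}

\title[The real Seiberg-Witten projection]{Homotopy type and index class of the real Seiberg-Witten projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any 4-manifold with involution, we decide when the real Seiberg-Witten projection is orientable, so that an integer degree is available, and when it is spin or framed. To do so we compute its whole index class in real $K$-theory, and we show that the parameterized moduli space has the weak homotopy type of the configuration space.
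\end{abstract}

\maketitle

\nt 2020 MS Classification: 57K41, 58J20, 14P25

\section{Introduction}\label{intro}

Real Seiberg-Witten theory counts the monopoles that are fixed by an anti-linear lifting of an involution $\si$ of a 4-manifold $X$. It goes back to Gayet \cite{ga} and Tian-Wang \cite{tw}, and its integer invariants now detect exotic surfaces and exotic involutions \cite{mi, ba}. Signs are the delicate point, because the real Dirac operator has no complex orientation. The main theorem of \cite{tw} asserts that a real K\"ahler surface has integer invariants if $H^1(X,{\bf R})=0$, or if the determinant $L$ of the spin$^c$ structure has $c_1(L)$ divisible by $4$.

Tian and Wang distinguish two questions. The first is whether the linearized operator $\de_\R$ has an orientable index over the real configuration space $\mc{B}^*_\R$. Baraglia \cite{ba} shows, for any smooth $X$, that there are integer invariants when the Dirac index is even and the real Dirac index bundle over the real Jacobian has $w_1=0$. Free involutions were studied by Nakamura \cite{na}, the analogous class for Klein surfaces was computed by Okonek-Teleman \cite{ot}, and orientability is a hypothesis in the recent work of Li \cite{li}. The second question concerns the projection $\pi_\R:{\bf M}_\R\to Q_\R$ from the parameterized real moduli space to the perturbations off the reducible wall. Only an orientation of $\pi_\R$ is needed for an integer degree, and it is suggested in \cite[\S5.2]{tw} that one can exist even when the first question has a negative answer.

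We settle both questions, along with their analogues for spin structures and framings. Let $n$ and $b$ be the ranks of the $\si$ anti-invariant parts of $H^1(X,{\bf Z})$ and $H^+(X,{\bf R})$, and let $s_X$ be the signature. The real Dirac operator and $\pi_\R$ have the indices
$$d=\tfrac18(c_1(L)^2-s_X),\qquad m=d+n-b.$$
Choose real gauge transformations $u_1,\dots,u_n$ whose classes $a_1,\dots,a_n$ form a basis of the anti-invariant part of $H^1(X,{\bf Z})$. We will see that the real spinors descend to a rank 4 bundle on $Y=X/\si$. After twisting by $u_i$, a generic section vanishes on a spin curve in $Y\times S^1$, and $\ep(u_i)\in{\bf Z}_2$ counts its non-bounding components. After twisting by $u_i$ and $u_j$, it vanishes on a spin surface in $Y\times T^2$, and $\ep(u_i,u_j)\in{\bf Z}_2$ is the Arf invariant of this surface (Definition \ref{eps}).

\begin{thm}\label{main}
Let $X$ be a closed connected oriented 4-manifold with an orientation preserving involution $\si$ such that $b>0$, and let $S$ be a spin$^c$ structure with a real lifting. For any invariant metric, the following hold over each component of $Q_\R$.

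(i) The map $\pi_\R$ is orientable if and only if $d$ is even and all $\ep(u_i)$ vanish. It then has exactly two orientations. In particular, when $m=0$, this condition is necessary and sufficient for the real Seiberg-Witten invariant to be defined as the integer degree of $\pi_\R$.

(ii) It is spin if and only if $4\mid d$ and all $\ep(u_i)$ and $\ep(u_i,u_j)$, $i<j$, vanish.

(iii) It is framed if and only if it is spin, $d=0$, and all products $a_ia_ja_ka_l$ vanish.
\end{thm}

As it stands, neither hypothesis of \cite{tw} guarantees an orientation. For a K\"ahler surface with $b_1=0$ and $m=0$, the map $\pi_\R$ is orientable exactly when $p_g$ is odd. There is also a ruled surface with $4\mid c_1(L)$ and $m=0$ for which $\pi_\R$ is not orientable. The divisibility condition does suffice, on every $X$, if it holds in the group of line bundles with real lifting (Section \ref{cases}).

Two results lie behind Theorem \ref{main}. The first gives the entire index class on $\mc{B}^*_\R\sim{\bf RP}^\infty\times T^n$. Let $\lambda$ be the tautological line bundle on ${\bf RP}^\infty$, and let $\eta_i+1$ be the M\"obius bundle on the $i$-th circle. For a set $I$ of four indices, let $a_I$ be the ordered product of the $a_i$, $i\in I$, and let $\kappa_I$ be the pull-back of the generator of $\widetilde{KO}(S^4)$ under $T^n\to T^I\to S^4$.

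\begin{thm}\label{index}
In the $KO$-theory of every finite subcomplex of ${\bf RP}^\infty\times T^n$ we have $\ind\de_\R=n-b+\lambda\cdot\mc{D}$, where
$$\mc{D}=d+\sum_i\ep(u_i)\eta_i+\sum_{i<j}\ep(u_i,u_j)\eta_i\eta_j+\sum_{|I|=4}\frac{\langle a_I,[X]\rangle}{2}\,\kappa_I .$$
\end{thm}

The second shows that no obstruction is lost in passing from configurations to solutions. Thus the two approaches of \cite{tw} are equivalent.

\begin{thm}\label{homot}
The inclusion ${\bf M}^*_\R\to\mc{B}^*_\R$ of the parameterized irreducible real moduli space is a weak homotopy equivalence. If $b>0$, the inclusion and $\pi_\R$ together give a weak homotopy equivalence
$${\bf M}_\R\longrightarrow\mc{B}^*_\R\times Q_\R\sim{\bf RP}^\infty\times T^n\times S^{b-1}.$$
\end{thm}

The idea of the proof is to let harmonic spinors have poles, which turns the extension of a family of them into a linear problem. In dimension four each pole can then be traded for a change of the connection in a small ball.

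The paper is arranged as follows. Section \ref{setup} fixes the notation and carries the real spinors to the quotient. Section \ref{bundle} proves Theorem \ref{index}, and Section \ref{cases} derives the resulting criteria and examples. In Section \ref{proj} we prove Theorems \ref{homot} and \ref{main}. The Euclidean model for removing a pole is built in the Appendix.

\section{Real structures and Clifford bundles}\label{setup}

\subsection{Parameterized real moduli spaces}\label{param}

We recall what is needed from \cite[\S\S2, 3]{tw} and \cite[\S2]{ba}. Let $X$ be a closed connected oriented Riemannian 4-manifold, and let $\si\ne\mathrm{id}$ be an orientation preserving isometric involution. A {\em real lifting} on a spin$^c$ bundle $S=S^+\oplus S^-$ is an anti-linear isometric involution $\tau$ that covers $\si$, preserves $S^\pm$, and obeys $\tau(v\cdot\phi)=\si_*v\cdot\tau\phi$ for $v\in TX$. At an isolated fixed point $\tau$ would commute with the action of $\La^2_+$ on $S^+$, which would force $\tau^2=-1$. So the fixed set $X_\R$ is a closed surface, possibly empty or non-orientable.

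A subscript $\R$ marks the objects fixed by the involution. Thus an imaginary form is real if $\si^*a=-a$, and $u\in\mc{G}_\R$ means $u\circ\si=\ov u$. We use the $C^\infty$ topology. The space $\mc{C}^*_\R$ of real pairs $(A,\Phi)$ with $\Phi\not\equiv0$ is contractible, and it is a principal $\mc{G}_\R$-bundle over $\mc{B}^*_\R$. The group $\mc{G}_\R$ is the product of a vector space and the group ${\bf Z}_2\times{\bf Z}^n$ generated by $-1,u_1,\dots,u_n$. This gives the weak equivalence $\mc{B}^*_\R\sim{\bf RP}^\infty\times T^n$.

In the equations
$$\Dr_A\Phi=0,\qquad F_A^+=q(\Phi)-h,$$
the perturbation $h$ is determined by $(A,\Phi)$. Therefore
$${\bf M}^*_\R=\mc{H}/\mc{G}_\R,\qquad \mc{H}=\{(A,\Phi)\in\mc{C}^*_\R\mid\Dr_A\Phi=0\},$$
and $\pi_\R[A,\Phi]=q(\Phi)-F_A^+$. Let $\Pi$ be the orthogonal projection onto the space $\mc{H}^+\cong{\bf R}^b$ of harmonic real perturbations. The element $\Pi(h+F_A^+)$ does not depend on $A$, and it vanishes exactly when $h$ admits a reducible solution. We write $Q_\R$ for the set where it is non-zero and put ${\bf M}_\R=\pi_\R^{-1}(Q_\R)$. Then $Q_\R\simeq\mc{H}^+\backslash0$, and under this equivalence $\pi_\R$ becomes $\Pi q(\Phi)$.

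The index class of $D\pi_\R$ is the restriction of $\ind\de_\R$, where $\de_\R$ is the gauge fixed linearization of the equations. On a regular moduli space it is the stable tangent bundle. We call such a class {\em orientable} if $w_1=0$, {\em spin} if $w_1=w_2=0$, and {\em framed} if its pull-back to every finite complex is stably trivial. The same words are applied to $\pi_\R$.

\subsection{Clifford bundles and zero sets}\label{cliff}

Let $Y$ be a closed oriented Riemannian 4-manifold. By a {\em Clifford bundle} we mean a Euclidean bundle $E=E^+\oplus E^-$ of graded $Cl(TY)$-modules, of real rank $4+4$, such that the volume element acts on $E^+$ as it does on positive spinors. This is the same as a spin$^h$ structure; see \cite{bar, hu}. Locally we may pick a spin structure, with quaternionic spinor bundle $\Delta=\Delta^+\oplus\Delta^-$, and write
$$E=\Delta\otimes_\HH\Xi$$
for a quaternionic line bundle $\Xi$. The choice $\Xi=\Delta^+$ gives a global Clifford bundle $E_0=(\La^0\oplus\La^2_+)\oplus\La^1$.

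Embed $Y$ in ${\bf R}^{8l}$ with normal bundle $\nu$. A local spin structure on $Y$ induces one on $\nu$. It also induces one on $E^+$, whose half spinor bundles are $\Xi$ and $\Delta^+$. The automorphism $-1$ of the local spin structure acts by $-1$ on both of them, hence trivially on the spin structure of the sum. So $\nu\oplus E^+$ has a global spin structure.

Now let $\mb{E}\to Y\times T^k$ be a family of Clifford bundles, and let $\Sigma$ be the zero set of a transverse section of $\mb{E}^+$. It is a closed $k$-manifold whose normal bundle in ${\bf R}^{8l}\times T^k$ is $\nu\oplus\mb{E}^+$. Give each circle factor of $T^k$ its bounding spin structure. Then $\Sigma$ is a spin manifold, and it has an invariant $\alpha(\Sigma)\in KO^{-k}(\mathrm{pt})$. For $k=1$ this is the number of non-bounding components mod 2, and for $k=2$ it is the Arf invariant \cite{at2}.

\subsection{Descent to the quotient}\label{desc}

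Identify an invariant tubular neighborhood $U$ of $X_\R$ with the normal bundle $\rho:N\to X_\R$. A metric connection on $N$ gives $TU=\rho^*(TX_\R\oplus N)$. Index classes do not depend on the metric, so in computing them we may assume that this splitting is isometric. A local orientation of $X_\R$ makes $TX_\R$ and $N$ into complex lines, compatibly with the orientation of $X$. Reversing it conjugates both structures, and the real bundles constructed below are unaffected.

Let $V\to X_\R$ be the plane bundle of $\tau$-fixed vectors in $S^+$. For an oriented orthonormal frame $e_1,e_2$ of $TX_\R$, Clifford multiplication by $e_2e_1$ commutes with $\tau$. We use it as the complex structure on $V$. The complex exterior algebra $\La(TU)$ is a Clifford bundle, with $v$ acting by $v\wedge{}-\iota_v$, and $e_2e_1$ acts on $\La^0$ by $i$.

\begin{lem}\label{local}
There is an isomorphism of real Clifford bundles $\La(TU)\otimes_{\bf C}\rho^*V\cong S|_U$ which takes $\La\si_*\otimes1$ to $\tau$.
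\end{lem}

\nt{\bf Proof.} At a point of $X_\R$ the two sides are isomorphic irreducible graded modules with commutant $\HH$. Given $0\ne v\in V$, there is thus exactly one isomorphism with $1\otimes v\mapsto v$. It commutes with $e_2e_1$, so it is the identity on $V$ and does not depend on $v$. By uniqueness it intertwines the involutions. It extends over $U$ because $U$ retracts equivariantly onto $X_\R$. \qed

\medskip

The quotient $Y=X/\si$ is a closed oriented smooth manifold, the quotient map on $U$ being $\varpi:N\to N\otimes_{\bf C}N$, $z\mapsto z\otimes z$. Off $X_\R$ the differential $d\varpi$ is a complex linear isomorphism. Choose a metric on $Y$, Hermitian on $U/\si$, for which the quotient map is a local isometry outside a smaller neighborhood $U'$. We define a Clifford bundle $S_Y$ by taking $S/\tau$ outside $U'/\si$ and $\La(TY)\otimes_{\bf C}\rho^*V$ on $U/\si$, and gluing by Lemma \ref{local} and $\La(d\varpi)\otimes1$.

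Any $u\in\mc{G}_\R$ equals $\pm1$ on each component of $X_\R$. After a homotopy in $\mc{G}_\R$ it is locally constant on $U$, and then it acts on $S_Y$. Given $k$ such transformations, divide $S\times{\bf R}^k$ and $S_Y\times{\bf R}^k$ by the resulting actions of ${\bf Z}^k$. We get families
$$\mb{S}\to X\times T^k,\qquad \mb{S}_Y\to Y\times T^k.$$

\begin{df}\label{eps}
For one transformation $u$, or two transformations $u,v$, we let $\ep(u)$, respectively $\ep(u,v)$, be the invariant $\alpha(\Sigma)\in{\bf Z}_2$ of the zero set of a transverse section of $\mb{S}_Y^+$.
\end{df}

The next section shows in particular that these numbers are independent of the choices.

\section{The real index bundle}\label{bundle}

\subsection{Comparison with the quotient}

Write $\mathrm{ind}_\R\,\mb{S}\in KO(T^k)$ for the index of a family of Dirac operators on the $\tau$-invariant sections of $\mb{S}$. Write $\ind\mb{E}\in KO(T^k)$ for the Dirac index of a family of Clifford bundles on $Y$.

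\begin{pro}\label{compare}
We have $\mathrm{ind}_\R\,\mb{S}=\ind\mb{S}_Y$.
\end{pro}

\nt{\bf Proof.} The two families of operators can be chosen to agree outside $U'$. Near a component $F$ of $X_\R$, each is a constant family tensored with the real line bundle $\ell_F\to T^k$ whose monodromies are the values of the gauge transformations on $F$.

Let $Y_F$ be the sphere bundle over $F$ obtained by adding a point at infinity to each fiber of $N\otimes_{\bf C}N$. Let $Y_F'$ be the orbifold with the same underlying space and with the chart $\varpi$ along the zero section. Both carry a Clifford bundle $\La(T)\otimes_{\bf C}\rho^*V$, where $T$ is the respective tangent bundle. Call the real Dirac indices $i_F$ and $i'_F$. Passing from $Y_F$ to $Y'_F$ is the same local replacement as passing from $S_Y$ to the invariant sections of $S$. Hence excision gives
$$\mathrm{ind}_\R\,\mb{S}-\ind\mb{S}_Y=\sum_F(i'_F-i_F)[\ell_F].$$
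(As in the relative index theorem \cite{gl}, the cutting takes place in $U\backslash U'$, where the action is free. A rotation of two summands, by an angle going from $0$ to $\pi/2$ across this collar, conjugates the relevant direct sums of families into each other up to terms of order zero.)

Suppose $F$ is oriented. Connections make $N$ and $V$ holomorphic. Then $i_F$ and $i_F'$ are twice the Euler characteristics of the Dolbeault complexes of $\rho^*V$ on $Y_F$ and $Y_F'$. An even holomorphic function of $z$ is a holomorphic function of $z^2$, so these complexes are fine resolutions of the same sheaf. Thus $i_F=i'_F$.

If $F$ is non-orientable, pass to its orientation cover. The deck transformation acts anti-linearly on kernels and cokernels, so both indices are doubled. Again $i_F=i_F'$. \qed

\subsection{Localization on the zero set}

The next formula belongs with the localizations of Dirac indices on characteristic submanifolds; see for instance \cite{ha}.

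\begin{pro}\label{zero}
Let $\mb{E}$ and $\Sigma$ be as in Subsection \ref{cliff}, and let $p:\Sigma\to T^k$ be the projection. Then
$$\ind\mb{E}-\ind E_0=\pm p_!(1)\in KO(T^k).$$
\end{pro}

\nt{\bf Proof.} The rank of $\nu$ is $4$ mod $8$, so its local graded spinor bundle $\Delta_\nu$ is quaternionic. The graded $Cl(\nu)$-module $\Delta_\nu\otimes_\HH\Xi$ is globally defined. By \cite{abs} it gives a compactly supported class $\theta(\mb{E})\in KO_c(\nu\times T^k)$.

The index theorem for real families \cite{as} says that $\ind\mb{E}$ is obtained by multiplying the symbol with the Thom class of $\nu\otimes{\bf C}$, extending to $T{\bf R}^{8l}\times T^k$, and applying periodicity. The product is represented by the module
$$(\Delta\otimes_\HH\Xi)\otimes(\Delta_\nu\otimes_\HH\Delta_\nu)\cong(\Delta\otimes_\HH\Delta_\nu)\otimes(\Delta_\nu\otimes_\HH\Xi).$$
The first factor on the right is the spin module of $TY\oplus\nu={\bf R}^{8l}$, and it gives the periodicity class in the cotangent variables. So, up to a universal sign, $\ind\mb{E}$ is the image of $\theta(\mb{E})$ under
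\begin{equation}\label{push}
KO_c(\nu\times T^k)\longrightarrow KO_c({\bf R}^{8l}\times T^k)=KO(T^k).
\end{equation}

The spin module of $\nu\oplus\mb{E}^+$ is $\Delta_\nu\otimes_\HH(\Xi\oplus\Delta^+)$, where $\Xi$ and $\Delta^+$ have opposite parities. Hence the Thom class of $\nu\oplus\mb{E}^+$ pulls back to $\pm(\theta(\mb{E})-\theta(E_0))$ under the inclusion $y\mapsto(y,0)$ of $\nu\times T^k$. This inclusion is properly homotopic to $y\mapsto(y,\Phi)$, where $\Phi$ is the section defining $\Sigma$. The pull-back under the latter map is the Thom class of the normal bundle of $\Sigma$, and its image under (\ref{push}) is $p_!(1)$ by definition. \qed

\medskip

\nt{\bf Remark.} If $\mb{E}$ is $E_0$ twisted by the M\"obius bundle, one may take for $\Sigma$ the zero circles of a generic self-dual form. Then $\alpha(\Sigma)\equiv1-b_1(Y)+b^+(Y)$ mod 2. Compare Gompf's parity theorem for near-symplectic forms, proved in \cite{pe}.

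\subsection{The class on the configuration space}

Let $t_i\in H^1(T^n,{\bf Z})$ be the standard generators. We fix the sign of $\kappa_I$ by $\mathrm{ch}(\kappa_I\otimes{\bf C})=2t_I$.

\medskip

\nt{\bf Proof of Theorem \ref{index}.} Up to a term of order zero, $\de_\R$ is the sum of the real Dirac operator and the constant operator $d^*\oplus d^+$ on real forms. The latter has index $n-b$. Since $-1\in\mc{G}_\R$ acts on spinors by $-1$, we get $\ind\de_\R=n-b+\lambda\cdot\mc{D}$, where $\mc{D}=\mathrm{ind}_\R\,\mb{S}$ and $\mb{S}$ is the family of $u_1,\dots,u_n$.

For $I\subset\{1,\dots,n\}$, let $S^I$ be the smash product of the corresponding circles. The standard splitting
$$KO(T^n)=\bigoplus_I\widetilde{KO}(S^I)=\bigoplus_I KO^{-|I|}(\mathrm{pt})$$
decomposes $\mc{D}$ into components $\mc{D}_I$. We have $\mc{D}_\emptyset=d$, and the groups vanish for $|I|=3,5,6,7$.

Let $|I|=1$ or $2$. Restrict $\mc{D}$ to $T^I$ and push it forward to a point. With bounding spin structures on the circles, this kills every class pulled back from a smaller torus and leaves $\mc{D}_I$. By Propositions \ref{compare} and \ref{zero} the result is $\alpha(\Sigma)$, that is, $\ep(u_i)$ or $\ep(u_i,u_j)$.

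For the other components write $\mb{S}=S\otimes\mc{P}_1\otimes\cdots\otimes\mc{P}_n$, where $\mc{P}_i\to X\times S^1$ is the line bundle with real lifting clutched by $u_i$. Then $c_1(\mc{P}_i)=\pm a_it_i$, with a common sign. The complexification of $\mc{D}$ is the usual Dirac index, so the family index theorem gives
$$\mathrm{ch}_2(\mc{D}\otimes{\bf C})=\sum_{|I|=4}\langle a_I,[X]\rangle t_I .$$
This determines $\mc{D}_I$ for $|I|=4$, and shows that $\langle a_I,[X]\rangle$ is even.

It remains to prove $\mc{D}_I=0$ for $|I|\ge8$. In Real $K$-theory \cite{at1}, $\mc{P}_i-1$ is a class $x_i\in KR^{-1}(X)$. Expand $\prod_i\mc{P}_i=\sum_I\prod_{i\in I}(\mc{P}_i-1)$. As the index is natural in the parameter space, $\mc{D}_I$ is the index of the Dirac operator twisted by $x_I=\prod_{i\in I}x_i\in KR^{-|I|}(X)$.

On each component of a closed tubular neighborhood of $X_\R$, the class $x_i$ is pulled back from $KO^{-1}(\mathrm{pt})$. Since $KO^{-3}(\mathrm{pt})=0$, a product of three $x_i$ vanishes on this neighborhood. The action on the closure of its complement is free. Lifting a handle decomposition of the quotient, we cover that closure by five closed invariant sets, each a disjoint union of pairs of interchanged balls. Every $x_i$ vanishes on each of them, because $K^{-1}(\mathrm{pt})=0$. Lifting the factors to the six relative groups, we see that a product of $3+5$ classes $x_i$ comes from $KR^{-8}(X,X)=0$. So $x_I=0$ for $|I|\geq8$. \qed

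\section{Orientable and non-orientable cases}\label{cases}

This section concerns $\ind\de_\R$ on $\mc{B}^*_\R$. By Section \ref{proj}, all its conclusions hold for $\pi_\R$ as well.

\begin{thm}\label{crit}
The class $\ind\de_\R$ is orientable, spin, or framed on $\mc{B}^*_\R$ exactly under the conditions listed in Theorem \ref{main} (i), (ii), (iii) respectively.
\end{thm}

\nt{\bf Proof.} The total Stiefel-Whitney classes of $\eta_i$, $\eta_i\eta_j$ and $\kappa_I$ are $1+t_i$, $1+t_it_j$ and $1+t_I$. Thus
\begin{equation}\label{sw}
w(\mc{D})=\prod_i\bigl(1+\ep(u_i)t_i\bigr)\prod_{i<j}\bigl(1+\ep(u_i,u_j)t_it_j\bigr)\prod_{|I|=4}\Bigl(1+\tfrac{\langle a_I,[X]\rangle}{2}t_I\Bigr).
\end{equation}
With $t_0=w_1(\lambda)$, we get $w_1(\lambda\cdot\mc{D})=d\,t_0+\sum\ep(u_i)t_i$. When this vanishes,
$$w_2(\lambda\cdot\mc{D})=\binom d2t_0^2+\sum_{i<j}\ep(u_i,u_j)t_it_j.$$
This gives (i) and (ii). If the class is framed, restriction to ${\bf RP}^\infty$ gives $(1+t_0)^d=1$, so $d=0$. Restriction to $T^n$ then gives $\mc{D}=0$. The converse is clear. \qed

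\medskip

\nt{\bf Remark.} For $b=1$, Baraglia \cite{ba} expresses the wall crossing of the mod 2 invariants by the classes $w_k(-\mc{D})$. On a torus $w(-\mc{D})=w(\mc{D})$, so (\ref{sw}) evaluates all of them.

\medskip

We now examine the two hypotheses of \cite{tw}. On a real K\"ahler surface $b=1+p_g$. If moreover $b_1=0$ and $m=0$, then $d=b$, and we obtain the following.

\begin{cor}
On a real K\"ahler surface with $b_1=0$ and $m=0$, the class $\ind\de_\R$ is orientable if and only if $p_g$ is odd.
\end{cor}

The role of the parity of $d$ on $\mc{B}^*_\R$ is already visible in \cite{ba}. What Theorem \ref{homot} adds is that the obstruction persists for $\pi_\R$, for example on ${\bf CP}^2$.

\begin{pro}\label{ruled}
There is a real K\"ahler surface with a spin$^c$ structure and a real lifting such that $4\mid c_1(L)$ and $d=m=0$, while $\ind\de_\R$ is not orientable.
\end{pro}

\nt{\bf Proof.} Let $C={\bf C}/({\bf Z}+i{\bf Z})$ with complex conjugation. The points $0$ and $i/2$ are real, so $\mc{N}=\mc{O}([i/2]-[0])$ has a real lifting. It lies outside the identity component $T^1$ of the real locus of $\mathrm{Pic}^0(C)$. Let $X$ be the real ruled surface over $C$ on which $\mc{O}(1)$ has direct image $\mc{O}\oplus\mc{N}$, and let $S=\La^{0,*}\otimes\mc{O}(1)$. With $e=c_1(\mc{O}(1))$ we have $e^2=0$ and $c_1(X)=2e$. So $c_1(L)=4e$ and $d=0$. Also $n=b=1$, whence $m=0$.

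Let $\mc{P}_t$, $t\in T^1$, be the flat line bundles. The real Dirac family computes the real part of
$$H^*(X,\mc{O}(1)\otimes\mc{P}_t)=H^*(C,\mc{P}_t)\oplus H^*(C,\mc{N}\otimes\mc{P}_t).$$
The second summand is always zero, and the first is zero unless $t=0$. At $t=0$ the derivative of the family induces the map $H^0(C,\mc{O})\to H^1(C,\mc{O})$ given by a non-zero tangent vector of $\mathrm{Pic}^0(C)$. This is an isomorphism. So the canonical section of the real determinant line has one simple zero on $T^1$, and $\ep(u_1)=1$. \qed

\medskip

The divisibility condition becomes sufficient once the lifting is taken into account.

\begin{pro}
Suppose $L\cong L_0^4$ as line bundles with real liftings. Then $\ind\de_\R$ is orientable, for any $(X,\si)$.
\end{pro}

\nt{\bf Proof.} Fix $u\in\mc{G}_\R$, allowing $u=-1$. We show that the index of its family over $S^1$ has $w_1=0$.

The bundle $S_0=S\otimes L_0^{-2}$ has a real trivialization of its determinant. This defines a charge conjugation $j$ on $S_0$, which commutes with $\tau$ and with Clifford multiplication. Both $J=j$ and $J=uj$ satisfy $J^2=-1$. So each is joined to the identity by the real Clifford automorphisms $\cos\theta+J\sin\theta$, which commute with $\tau$. Hence $u=(uj)j^{-1}$ is also joined to the identity, and the family $\mb{S}_0$ has trivial index. Note too that $j$ orients the plane bundle $V$ of $S_0$, so $X_\R$ is orientable.

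In $KR(X)$ we have $L_0^2=2L_0-1+(1-L_0)^2$. When we twist $\mb{S}_0$ by this class, the first two terms contribute nothing to $w_1$. The last is the Koszul class of a transverse real section of $L_0^*\oplus L_0^*$, and is supported at its zeros. A conjugate pair of zeros contributes a complex index, which is orientable. A zero on a component $F$ of $X_\R$ contributes $\pm[\ell_F]$. The number of zeros on $F$ is congruent to $w_1(L_0^\tau)^2[F]$ mod 2, and this vanishes as $F$ is orientable. \qed

\section{Homotopy type of the projection map}\label{proj}

\subsection{Harmonic spinors with poles}

If $\Phi(x)\ne0$, then $a\mapsto a\cdot\Phi(x)$ is an isomorphism $iT^*_xX\to S^-_x$. This has the following consequence for a continuous family $(A_t,\Phi_t)$, $t\in K$.

\medskip

$(*)$ {\em If $\Dr_{A_t}\Phi_t$ vanishes near the zero set of $\Phi$ in $K\times X$, there is a unique continuous family of imaginary 1-forms $a_t$, vanishing where $\Dr_{A_t}\Phi_t$ does, with $\Dr_{A_t+a_t}\Phi_t=0$. It is real if the given family is real.}

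\medskip

Solving for the connection in this way is a familiar device; compare \cite{ly, sc}. The difficulty lies at the zeros.

On ${\bf R}^4=\HH$, the Dirac operator acts on $\HH$-valued functions as $D=\pa_0+i\pa_1+j\pa_2+k\pa_3$. The function $G(y)=\ov y/|y|^4$ satisfies $DG=2\pi^2\de_0$. In the Appendix we construct a number $R$ and smooth functions $\Psi_p:\HH\to\HH$, depending smoothly on $p=(v,\psi)\in\HH^2\backslash0$ and positively homogeneous of degree one in $p$, such that

\smallskip
(a) $\Psi_p(y)=v+G(y)\psi$ for $|y|\ge R$;

(b) $\Psi_p\equiv v$ if $\psi=0$;

(c) $D\Psi_p=0$ near the zero set of $\Psi$ in $(\HH^2\backslash0)\times\HH$.

\begin{lem}\label{cap}
Let $K$ be compact. On a ball about $x\in X$, let $A_t$, $t\in K$, be a continuous family of smooth connections, and let $\Phi_t$ be a continuous family of spinors in $L^2_{-2}$ with
$$\Dr_{A_t}\Phi_t=2\pi^2\psi_t\,\de_x,\qquad\psi_t\in S_x^-.$$
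Assume $\Phi_t(x)\ne0$ whenever $\psi_t=0$. Then $(A_t,\Phi_t)$ can be altered, inside an arbitrarily small ball about $x$, to a continuous family of smooth solutions of the Dirac equation. The members with $\psi_t=0$ are left unchanged.
\end{lem}

\nt{\bf Proof.} Choose normal coordinates at $x$ and real trivializations of $S^\pm$ in which the symbol of $\Dr_{A_t}$ at $x$ is that of $D$. Let $D_t^r$ be the operator $r\Dr_{A_t}$ pulled back by $y\mapsto ry$. As $r\to0$ its coefficients converge smoothly to those of $D$ on the ball $B=\{|y|\le4R\}$. Here and below, all limits are uniform in $t$.

Convolution with $G/2\pi^2$ is a right inverse $\mathsf{R}:L^s(B)\to L^s_1(B)$ of $D$ for $1<s<\infty$. For fixed $s$ and small $r$, the operator $\mathsf{R}^r_t=\mathsf{R}(D^r_t\mathsf{R})^{-1}$ is therefore a uniformly bounded right inverse of $D^r_t$, continuous in $t$.

{\em Step 1: the singular part.} The distribution $(\Dr_{A_t}-D)G\psi$ is a function of size $O(|y|^{-3})$, so it lies in $L^{5/4}$. Using the right inverse on one fixed small ball, we find $e_t\in L^{5/4}_1\subset L^{20/11}$ with
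$$\Dr_{A_t}(G\psi+e_t\psi)=2\pi^2\psi\,\de_x\quad\mbox{for all }\psi.$$
On bounded sets $r^3e_t(ry)$ is $O(r^{4/5})$ in $L^{20/11}$. Off the origin its image under $D^r_t$ is $-(D_t^r-D)G$, which tends to zero. By elliptic estimates, $r^3e_t(ry)\to0$ smoothly on compact subsets of $\HH\backslash0$.

The spinor $\Phi^0_t=\Phi_t-G\psi_t-e_t\psi_t$ is harmonic, hence smooth and continuous in $t$. Put
$$v_t=\Phi_t^0(0),\qquad p_t=(v_t,r^{-3}\psi_t).$$
By hypothesis $(v_t,\psi_t)\neq0$, so $|p_t|$ has a positive lower bound for $r\le1$.

{\em Step 2: inserting the model.} Let $\beta$ be a cutoff function equal to $1$ near $0$ and supported in $|y|<R$. Define a smooth spinor on $B$ by
$$\widetilde\Phi_t(y)=\Psi_{p_t}(y)+\bigl(\Phi_t^0(ry)-v_t\bigr)+(1-\beta(y))\,e_t(ry)\psi_t.$$
By (a) and (b), it equals $\Phi_t(ry)$ if $|y|\ge R$ or if $\psi_t=0$. So $f_t=D_t^r\widetilde\Phi_t$ is supported in $|y|\le R$, and it is zero when $\psi_t=0$. By Step 1,
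\begin{equation}\label{close}
\|\widetilde\Phi_t-\Psi_{p_t}\|_{C^1(B)}=o(|p_t|).
\end{equation}

{\em Step 3: correction near the zeros.} Let $\mc{Z}$ be the zero set of $\Psi$ in $S^7\times B$. Take two radial cutoff functions, one falling from $1$ to $0$ within $R<|y|<2R$ and the other within $2R<|y|<3R$. By (a), each $\Psi_p$ has at most one zero in $|y|\geq R$, so its zeros miss one of the two transition regions. A partition of unity on $S^7$ combines the two functions into a smooth function $\chi$ on $S^7\times B$. It equals $1$ for $|y|\le R$, vanishes for $|y|\ge3R$, and has $d_y\chi=0$ near $\mc{Z}$.

By (c) there is a smooth function $\theta$ on $S^7\times B$ with $\theta D\Psi=0$ and $\theta=1$ near $\mc{Z}$. Let $\mc{U}$ be an open neighborhood of $\mc{Z}$ on which $\theta=1$ and $d_y\chi=0$. These choices do not depend on $r$. We evaluate them at $(p_t/|p_t|,y)$.

By (\ref{close}), $\theta f_t=o(|p_t|)$ in $C^0$. Taking $s=5$, we see that $\phi_t=-\mathsf{R}_t^r(\theta f_t)$ is $o(|p_t|)$ in $C^0$. In the interior of $B$ it is smooth and depends continuously on $t$. The spinor $\Phi_t'=\widetilde\Phi_t+\chi\phi_t$ satisfies
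$$D_t^r\Phi'_t=(1-\theta)f_t+d_y\chi\cdot\phi_t,$$
and this vanishes on $\mc{U}$. Outside $\mc{U}$, the ratio $|\Psi_{p_t}|/|p_t|$ has a positive lower bound, so $\Phi'_t$ has no zeros there once $r$ is small. Finally, $\Phi_t'(y)=\Phi_t(ry)$ if $|y|\ge3R$ or if $\psi_t=0$. Scale back and apply $(*)$. \qed

\subsection{The parameterized moduli space}

Let $Z\subset X\backslash X_\R$ be a non-empty finite set with $Z\cap\si Z=\emptyset$. Let $\mc{C}_Z\subset\mc{C}^*_\R$ be the open set on which $\Phi$ vanishes at no point of $Z$, and put $\mc{H}_Z=\mc{H}\cap\mc{C}_Z$.

\begin{pro}\label{eval}
The evaluation map $\mc{H}_Z\to\prod_{z\in Z}(S_z^+\backslash0)$ is a weak homotopy equivalence.
\end{pro}

\nt{\bf Proof.} Let $K$ be a disk of any dimension. Suppose we are given a family $(A_t,\Phi_t)\in\mc{H}_Z$ for $t\in\pa K$, and an extension $w:K\to\prod(S^+_z\backslash0)$ of its values on $Z$. It suffices to extend the family over $K$ with the values $w_t$.

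Extend $A_t$ in any way as real connections, and write $\Dr_t=\Dr_{A_t}$. Near a point of $Z$ choose an open ball $O$, with closure disjoint from $Z\cup\si Z\cup\si\ov O$, on which no $\Phi_t$ with $t\in\pa K$ has a zero. For a spinor $\psi$ at a point $x\notin X_\R$, let $\de_x(\psi)$ be the real distribution $2\pi^2(\psi\,\de_x+\tau\psi\,\de_{\si x})$. It lies in $L^2_{-3}$, whereas no non-zero distribution with finite support lies in $L^2_{-2}$. For a finite set $P\subset O$, consider the Fredholm operator
$$L^2_{-2}(S^+)_\R\oplus\bigoplus_{x\in P}S_x^-\longrightarrow L^2_{-3}(S^-)_\R,\qquad(\Phi,\psi)\mapsto\Dr_t\Phi-\sum_{x\in P}\de_x(\psi_x).$$
Let $\mc{V}_t(P)$ be its kernel, and call the $\psi_x$ the {\em residues}.

{\em Step 1: enough poles.} We claim that $P$ can be chosen so that, for all $t\in K$, this operator and the evaluation $\mc{V}_t(P)\to\bigoplus_{z\in Z}S^+_z$ are both surjective. The two conditions together are open in $t$ and persist when $P$ is enlarged. By compactness we may fix $t$.

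By unique continuation, no non-zero element of $\ker\Dr^*_t$ vanishes on $O$. This space is finite dimensional, so finitely many points of $O$ detect it. This gives the first condition.

For the second, let $\zeta=(\zeta_z)$ be orthogonal to the values on $Z$ of $\mc{V}_t(P)$ for all $P\subset O$. We must show $\zeta=0$. Since $\zeta$ is orthogonal to the values of $\ker\Dr_t$, there is a real $\gamma\in L^2_{-2}$ with $\Dr_t^*\gamma=\sum\de_z(\zeta_z)$. If $(\Phi,\psi)\in\mc{V}_t(P)$, then $\Phi$ and $\gamma$ have disjoint singular supports, and integration by parts gives
$$\sum_x\langle\psi_x,\gamma(x)\rangle=\sum_z\langle\Phi(z),\zeta_z\rangle=0.$$
The systems of residues that occur are exactly those that annihilate $\ker\Dr^*_t$. By linear algebra, $\gamma$ agrees on $O$ with some $\gamma_0\in\ker\Dr_t^*$. By unique continuation $\gamma-\gamma_0$ is supported on $Z\cup\si Z$, so it is zero. Hence $\zeta=0$, which proves the claim.

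The spaces $\mc{V}_t(P)$ now form a vector bundle over $K$, and the elements with values $w_t$ form an affine bundle. So the given $\Phi_t$ extend to a section over $K$ with values $w_t$. Its residues $\psi_x(t)$ vanish on $\pa K$.

{\em Step 2: non-zero residues.} Trivialize $S^-$ on $O$ and fix a unit spinor $\xi$. For each $x\in P$ take a nearby point $x'\in O\backslash P$, and let $P'$ be the set of these points. As $x'\to x$, the sum $\sum_x(\de_{x'}(\xi)-\de_x(\xi))$ tends to zero in $L^2_{-3}$. Apply to it a continuous family of right inverses of our operator. We obtain $\Theta_t\in\mc{V}_t(P\cup P')$, tending to zero in $L^2_{-2}$, with residues $\xi$ at $x'$ and $-\xi+o(1)$ at $x$.

By interior estimates the values of $\Theta_t$ on $Z$ tend to zero. By Step 1 we can cancel them with a section of $\mc{V}(P)$ that also tends to zero. Thus for a suitable $P'$ there is a continuous family $\Theta_t$ which vanishes on $Z$ and whose residues on $P\cup P'$ all have norm at least $1/2$.

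Choose a continuous function $\mu$ on $K$ which vanishes on $\pa K$ and exceeds $2\max_x|\psi_x(t)|$ in the interior. The family $\Phi_t+\mu(t)\Theta_t$ still has the values $w_t$. In the interior of $K$ all its residues are non-zero. On $\pa K$ it is the given family, which has no zeros in $O$. So Lemma \ref{cap} applies at every point of $P\cup P'$. Make the alterations in disjoint balls in $O$, and make their mirror images in $\si O$. The result is the required extension. \qed

\begin{thm}\label{contr}
The space $\mc{H}$ is weakly contractible.
\end{thm}

\nt{\bf Proof.} Evaluation on $Z$ is a linear surjection on real spinors, so $\mc{C}_Z\to\prod(S_z^+\backslash0)$ is a homotopy equivalence. By Proposition \ref{eval}, each inclusion $\mc{H}_Z\to\mc{C}_Z$ is a weak equivalence. The sets $\mc{C}_Z$ form an open cover of $\mc{C}^*_\R$ that is closed under finite intersections. A map which is a weak equivalence over every member of such a cover is a weak equivalence \cite[Theorem 6]{mc}. Hence $\mc{H}\to\mc{C}^*_\R$ is one, and $\mc{C}^*_\R$ is contractible. \qed

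\subsection{The complement of the reducible wall}

Assume $b>0$. Let $\mc{H}'\subset\mc{H}$ be the set where $\Pi q(\Phi)\ne0$, so that ${\bf M}_\R=\mc{H}'/\mc{G}_\R$.

\begin{pro}\label{wall}
The map $\Pi q:\mc{H}'\to\mc{H}^+\backslash0$ is a weak homotopy equivalence.
\end{pro}

\nt{\bf Proof.} Take a family in $\mc{H}'$ over the boundary of a disk $K$, and an extension $\omega:K\to\mc{H}^+\backslash0$ of its image. By Theorem \ref{contr} the family extends to $(A_t,\Phi_t)\in\mc{H}$, $t\in K$. The function
$$I(t)=\int_X\langle q(\Phi_t),\omega_t\rangle$$
is positive on $\pa K$. It suffices to deform the family in $\mc{H}$ so that $I$ stays positive on $\pa K$ and becomes positive on all of $K$. Indeed, where $I>0$ the segment from $\Pi q(\Phi_t)$ to $\omega_t$ avoids $0$.

For each $t$, unique continuation gives a point $x\notin X_\R$ at which $\Phi_t$ and $\omega_t$ are both non-zero. Since $SU(2)$ acts transitively on the directions in $\La^2_+$, some $\xi\in\mathfrak{su}(S^+_x)$ satisfies
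\begin{equation}\label{pos}
\langle q(e^\xi\Phi_t),\omega_t\rangle>0
\end{equation}
at $x$. By compactness there are finitely many open sets $K_i$ covering $K$, balls $O_i\subset X$, and local sections $\xi_i$ such that (\ref{pos}) holds on $K_i\times O_i$. Replacing the $O_i$ by smaller balls inside them, we may assume that they and their mirror images are disjoint and have total volume as small as we please.

Choose non-negative cutoff functions $\beta_i,\gamma_i\leq1$ with compact support in $K_i\times O_i$. We require that $\beta_i=1$ on the support of $\gamma_i$, and that for every $t$ some $\gamma_i(t,\cdot)$ is not identically zero.

First multiply $\Phi_t$ on $O_i$ by $\exp(s\beta_i\xi_i)$, $0\le s\le1$, and make the mirror change on $\si O_i$. This changes $I$ by at most a fixed multiple of the total volume, so $I$ stays positive on $\pa K$. Next multiply by $1+s\gamma_i$, $s\geq0$, again together with the mirror change. By (\ref{pos}), $I$ is non-decreasing in $s$ and tends to $+\infty$ uniformly on $K$. In both stages the spinor is changed only on compact sets where it has no zeros, so $(*)$ supplies the connections. \qed

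\medskip

\nt{\bf Proof of Theorem \ref{homot}.} By Theorem \ref{contr} and Proposition \ref{wall}, the maps $\mc{H}\to\mc{C}^*_\R$ and $\mc{H}'\to\mc{C}_\R^*\times Q_\R$ are weak equivalences. They are maps of principal $\mc{G}_\R$-bundles, so they induce weak equivalences of the bases. \qed

\medskip

\nt{\bf Proof of Theorem \ref{main}.} Let $Q'$ be a component of $Q_\R$. By Theorem \ref{homot}, $\pi_\R^{-1}(Q')\to\mc{B}^*_\R\times Q'$ is a weak equivalence. Hence every map from a finite complex to $\mc{B}_\R^*$ factors up to homotopy through $\pi_\R^{-1}(Q')$. So $\ind\de_\R$ is orientable, spin, or framed on $\pi_\R^{-1}(Q')$ exactly when it is so on $\mc{B}^*_\R$, and Theorem \ref{crit} gives the three criteria. Since $\pi_\R^{-1}(Q')$ is connected, an orientation is unique up to sign. \qed

\medskip

\nt{\bf Remarks.} (1) Theorem \ref{main} holds equally for Sobolev completions. The obstructions are pulled back from the completed configuration space, which has the same weak homotopy type, and we have detected them on smooth solutions.

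(2) In the orientable case with $m=0$, uniqueness of the orientation shows that the degree is, up to sign, the integer invariant of \cite{ba}. In the other case, every chamber contains a loop of perturbations that carries a solution back to itself with the orientation reversed. We do not claim that an individual regular fiber of $\pi_\R$ must then be non-orientable.

(3) The involution played only a passive part in this section. The same proof shows that ${\bf M}^*\to\mc{B}^*$ is a weak equivalence in ordinary Seiberg-Witten theory.

\vspace{6mm}

\nt{\bf Appendix: A Euclidean model for removing a pole}

\vspace{2mm}

We construct the functions $\Psi_p$ used in Section \ref{proj}. Call $f:\HH\to\HH$ {\em regular} if $Df=0$. Regularity is preserved by right multiplication by a constant, and by the substitution $y\mapsto gy$ for a unit quaternion $g$. If $\varphi$ is a real harmonic function, then $\ov D\varphi=(\pa_0-i\pa_1-j\pa_2-k\pa_3)\varphi$ is regular. For example $G=\ov D(-\frac12|y|^{-2})$. Also $D(c\ov y)=4\,\mathrm{Re}\,c$ for a constant $c$, so $i\ov y$ is regular.

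Let $\mc{L}$ be the space of invertible regular real linear maps $\HH\to\HH$. It contains $L_H(y)=\ov{Hy}$ for every invertible traceless symmetric matrix $H$.

\medskip

\nt{\bf Lemma.} {\em The maps $L_H$ with $H$ of index $2$ lie in the component of $\mc{L}$ that contains $i\ov y$. Those of index $1$ or $3$ lie in a single component, and it contains a loop that is non-contractible in $GL_4({\bf R})$.}

\medskip

\nt{\bf Proof.} The matrices $H$ of a given index form a connected set, by diagonalization. Right multiplication by paths of unit quaternions joins $L_H$ to $L_{-H}$. It also joins $i\ov y$ to $i\ov yi$, which is $L_H$ for $H=\mathrm{diag}(-1,-1,1,1)$. For the loop, conjugate $\mathrm{diag}(-3,1,1,1)$ by the rotation $R_\theta$ of the first two coordinates, $0\le\theta\le\pi$. In $GL_4({\bf R})$ this is homotopic to the loop $R_{2\theta}\,\mathrm{diag}(-1,1,1,1)$, which is non-contractible. \qed

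\medskip

\nt{\bf Proposition.} {\em There are functions $\Psi_p$, smooth and positively homogeneous of degree one in $p$, with the properties (a), (b), (c) of Section \ref{proj}.}

\medskip

\nt{\bf Proof.} {\em Step 1: a first approximation.} Choose a smooth function $\mu$ on $[0,\infty)$ with
$$\mu(r)=r\mbox{ near }0,\qquad\mu(r)=2-(r-\tfrac12)^2\mbox{ near }\tfrac12,\qquad\mu(r)=r^{-3}\mbox{ for }r\ge1,$$
and with no critical point other than $\frac12$. Let $c(r)$ be a smooth path of unit complex numbers, equal to $i$ near $0$ and to $1$ for $r\ge\frac14$. Put
$$f(y)=\mu(|y|)\,c(|y|)\,\ov y/|y|.$$
Then $f$ is smooth, $f=i\ov y$ near $0$, and $f=G$ for $|y|\ge1$. Moreover $f(gy)=f(y)\ov g$ for unit quaternions $g$.

On $\HH\times(0,\infty)$ let $F(y,s)=f(y)-s$. Its zero set is the arc
$$\Gamma=\{(rc(r),\mu(r))\mid r>0\}.$$
The map $f$ sends the sphere of radius $r$ diffeomorphically onto that of radius $\mu(r)$. So $d_yF$ is invertible along $\Gamma$, except at the top point $(\frac12,2)$. There its image is $\mathrm{Im}\,\HH$, while $\pa_sF=-1$. Hence $F$ is a submersion along $\Gamma$. The top point divides $\Gamma$ into an inner and an outer branch, each of the form $y=y(s)$, $0<s<2$. Near the two ends of $\Gamma$, where $s$ is small, $F$ is regular in $y$.

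{\em Step 2: a regular germ along $\Gamma$.} With $\xi=y_0-\frac12$, the function
$$\varphi=2y_0-\tfrac13\xi^3+\xi y_1^2+2y_1^2-y_2^2-y_3^2$$
is harmonic. On the real axis $\ov D\varphi=2-\xi^2$, and the Hessian of $\varphi$ is $\mathrm{diag}(-2\xi,4+2\xi,-2,-2)$. So near the top point, $F_1=\ov D\varphi-s$ is a submersion which is regular in $y$ and vanishes on $\Gamma$.

The Hessian has index $2$ on the inner branch and index $3$ on the outer branch. At the end of the inner branch $d_yF$ is $i\ov y$. At the end of the outer branch it is $L_H$ with $H=r^{-4}\mathrm{diag}(-3,1,1,1)$. By the Lemma, each branch carries a smooth path $L_s\in\mc{L}$ that equals $d_yF$ for $s$ near $0$ and $d_yF_1$ for $s$ near $2$. Let $\rho_0(s)$ and $\rho_1(s)$ be cutoff functions supported in these two ranges, equal to $1$ near $0$ and near $2$ respectively. Near each branch set
$$F'=\rho_0F+\rho_1F_1+(1-\rho_0-\rho_1)L_s(y-y(s)),$$
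and near the top point set $F'=F_1$. Then $F'$ is a submersion near $\Gamma$, is regular in $y$, vanishes on $\Gamma$, and equals $F$ for small $s$.

{\em Step 3: inserting the germ.} By Hadamard's lemma and a partition of unity, $F'=MF$ near $\Gamma$, for a smooth $GL_4({\bf R})$-valued function $M$ which is the identity for small $s$. The restriction $M|_\Gamma$ is a loop, with a class in $\pi_1GL^+_4({\bf R})={\bf Z}_2$. Inserting the loop of the Lemma into the path $L_s$ on the outer branch changes this class, so we may assume that it is zero.

Using a null-homotopy across a tubular neighborhood of $\Gamma$, extend the germ of $M$ to a smooth map $\HH\times(0,\infty)\to GL_4({\bf R})$ which is the identity outside a compact set. Then $F''=MF$ has zero set $\Gamma$, is regular in $y$ near $\Gamma$, and equals $F$ outside a compact set.

{\em Step 4: the family.} For $v,\psi\ne0$, put $s=|v|/|\psi|$ and define a unit quaternion $g$ by $\ov g=-s\psi v^{-1}$. Set
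$$\Psi_{(v,\psi)}(y)=-F''(gy,s)\,v/s.$$
With $F$ in place of $F''$, this expression is $v+f(y)\psi$. So $\Psi_{(v,\psi)}(y)=v+f(y)\psi$ when $s$ is small, when $s$ is large, and when $|y|\ge R$ for a suitable $R\geq1$. The same formula therefore extends $\Psi$ smoothly to $v=0$ and to $\psi=0$. Homogeneity, (a) and (b) are clear. Property (c) holds for $v,\psi\ne0$ because it holds for $F''$. If $\psi=0$ there are no zeros. If $v=0$ the only zero is $y=0$, and nearby $\Psi=v+i\ov y\psi$ is regular. \qed

\end{document}
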